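\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Open Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Short $k$-radius sequences from the\\ Chinese remainder theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-radius sequence is a word in which every two letters of the
alphabet appear, at least once, no more than $k$ places apart. Write
$f_k(n)$ for the least length of such a word on $n$ letters. Blackburn
used the R\"odl nibble to prove that, for fixed $k$ and
$n\rightarrow\infty$,
\[
f_k(n)\sim\frac{1}{k}\binom{n}{2},
\]
and Jaromczyk, Lonc and Truszczy\'nski later gave a recursive
construction based on cycle decompositions. We give a one-page proof
that uses only the Chinese remainder theorem. It keeps their recursion,
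but replaces all of their cycles by one sequence, formed by interleaving
$2k+1$ counters with coprime periods. In a separate argument we show
that the error term in the estimate is $O(n)$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Fix a positive integer $k$ and an alphabet $F$ with $n$ symbols. Say
that a finite sequence over $F$ \emph{covers} a pair of symbols if they
occupy two positions that differ by at most $k$. A \emph{$k$-radius
sequence} is one that covers all pairs of distinct symbols, and $f_k(n)$
denotes the least length of such a sequence. For instance,
\[
0,1,2,3,4,5,6,0,1,2
\]
covers all pairs from $\{0,1,\ldots,6\}$ when $k=3$, so $f_3(7)\leq 10$.

Jaromczyk and Lonc~\cite{JL} defined these sequences as schedules for
bringing every pair of $n$ large objects together in a first-in
first-out cache of size $k+1$. The value of $f_1(n)$ was already known
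from work of Ghosh~\cite{Ghosh}. The leading term of $f_k(n)$ was found
in~\cite{JL} for $k=2$, by Blackburn and McKee~\cite{BM} for infinitely
many $k$, and by Blackburn~\cite{Blackburn} in general:

\begin{theorem}
\label{thm:main}
For every fixed positive integer $k$,
\[
f_k(n)\sim\frac{1}{k}\binom{n}{2}\qquad\text{as }n\rightarrow\infty.
\]
\end{theorem}

Blackburn's proof rests on the Frankl--R\"odl theorem on near-perfect
covers of hypergraphs. Jaromczyk, Lonc and Truszczy\'nski~\cite{JLT}
gave a constructive proof with error term $O(n^{1+\epsilon})$, which
D\k{e}bski, Lonc and Rz\k{a}\.zewski~\cite{DLR} improved to
$O(n\log n)$. Bondy, Lonc and Rz\k{a}\.zewski~\cite{BLR} conjectured
that the error is $O(n)$, and Zhang and Ge~\cite{ZG} obtained this for
infinitely many $n$.\footnote{We have not been able to consult these
last three papers. The bound of~\cite{DLR} is quoted
from~\cite{DLRbip}, and the statements from~\cite{BLR,ZG} from memory.
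No proof below depends on them.}

The simplest earlier proof we know is that of~\cite{JLT}, and it is the
closest to ours. From it we take the plan of dividing the alphabet into
$2k+1$ classes, visiting the classes in rotation, and treating the pairs
inside a class recursively. In~\cite{JLT} the classes have equal size.
An arithmetic progression running through them then repeats after
$O(n)$ steps, so many progressions are needed. The authors partition a
graph into cycles, find the lengths and the number of these cycles, cut
them open and join them, and bound the cost of doing so by estimating a
sum of greatest common divisors.

All of this can be omitted if the classes are given slightly
\emph{different}, pairwise coprime, sizes. Let each class simply run
through its own symbols periodically. Any two classes then behave like
gear wheels with coprime numbers of teeth: every symbol of one meets
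every symbol of the other. Interleaving sequences of coprime periods is
a familiar device (see~\cite{CETV} for a use with covering codes), but
we have not seen it applied to this problem.

Section~\ref{sec:proof} contains the whole proof of
Theorem~\ref{thm:main}. Section~\ref{sec:comments}, on which that proof
does not depend, discusses the error term and reduces it to $O(n)$
(Theorem~\ref{thm:linear}).

\section{The proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Put $m=2k+1$. Listing all pairs shows that $f_k(n)\leq n^2$. Deleting
every occurrence of one symbol moves no two other terms further apart,
so $f_k$ is non-decreasing. The lower bound is the usual count
from~\cite{JL}.

\begin{lemma}
\label{lem:lower}
We have $f_k(n)\geq\frac{1}{k}\binom{n}{2}$.
\end{lemma}
\begin{proof}
Each term of a sequence forms a covered pair with at most $k$ later
terms, and $\binom{n}{2}$ pairs have to be covered.
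\end{proof}

The upper bound comes from the following construction.

\begin{lemma}
\label{lem:gears}
Suppose that the positive integers $m,q_0,q_1,\ldots,q_{m-1}$ are
pairwise coprime, and let $q=\max_i q_i$. Then
\[
f_k(q_0+q_1+\cdots+q_{m-1})\leq mq^2+k+mf_k(q).
\]
\end{lemma}
\begin{proof}
The alphabet is the union of the classes $F_i=\{i\}\times\Z_{q_i}$ for
$0\leq i<m$. For $0\leq t<mq^2+k$, define
\[
a_t=(i,\;t\bmod q_i),\qquad\text{where }i=t\bmod m.
\]
Take symbols $(i,x)$ and $(j,y)$ in different classes. The non-zero
residues modulo $m$ are $\pm1,\ldots,\pm k$, so after exchanging the
symbols if necessary we have $j\equiv i+s\pmod m$ with $1\leq s\leq k$.
The Chinese remainder theorem gives an integer $t$ with
$0\leq t<mq_iq_j\leq mq^2$ and
\[
t\equiv i\pmod m,\qquad t\equiv x\pmod{q_i},\qquad
t\equiv y-s\pmod{q_j}.
\]
Then $a_t=(i,x)$ and $a_{t+s}=(j,y)$, so the pair is covered. To cover
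the remaining pairs, append a shortest $k$-radius sequence over each of
the $m$ classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\limsup_{n\rightarrow\infty}f_k(n)/n^2$, so $L\leq 1$. By
Lemma~\ref{lem:lower}, it is enough to show that $L\leq 1/(2k)$.

Given $n$, let $c=\lceil n/(m\cdot m!)\rceil$ and, as in G\"odel's
coding of finite sequences, put
\[
q_i=(c+i)\,m!+1\qquad(0\leq i<m).
\]
No prime that is at most $m$ divides any $q_i$. No larger prime divides
$q_j-q_i=(j-i)\,m!$ when $i\neq j$. So $m,q_0,\ldots,q_{m-1}$ are
pairwise coprime. Every $q_i$ exceeds $n/m$, and the largest is
$q=n/m+O(1)$. Hence Lemma~\ref{lem:gears} gives
\begin{equation}
\label{eq:recurrence}
f_k(n)\leq mq^2+k+mf_k(q).
\end{equation}
Divide by $n^2$ and let $n\rightarrow\infty$. Since $q\rightarrow\infty$
and $mq^2/n^2\rightarrow 1/m$, we obtain
\[
L\leq\frac{1}{m}+\frac{L}{m}.
\]
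Therefore $L\leq 1/(m-1)=1/(2k)$.
\end{proof}

\section{Comments}
\label{sec:comments}

The proof above is constructive, and its brevity costs nothing in the
error term. Write $g(n)=f_k(n)-n^2/(2k)$. Since $m=2k+1$,
inequality~\eqref{eq:recurrence} says that
\[
g(n)\leq mg(q)+\frac{m^2q^2-n^2}{2k}+k=mg(q)+O(n).
\]
After $j$ iterations the argument of $g$ is $n/m^j+O(1)$ and its
coefficient is $m^j$. So each of the first $\lfloor\log_m n\rfloor$
iterations contributes $O(n)$, as does the term left at the end. Thus
$g(n)=O(n\log n)$, which improves on~\cite{JLT} and matches~\cite{DLR}.

The logarithm arises because each level of the recursion wastes $O(n)$
terms. It can be removed by a longer argument, with classes of equal
size. The ingredients are standard: maximal-length linear recurring
sequences, and the design theorists' device of adjoining the same extra
points to every class.

\begin{theorem}
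\label{thm:linear}
For every fixed positive integer $k$,
\[
f_k(n)=\frac{1}{k}\binom{n}{2}+O(n).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:lower}, we need only bound $g(n)$ from above. Let $n$
be large. Bertrand's postulate gives a prime $p$ with
$n^{1/7}\leq p\leq 2n^{1/7}$; in particular $p>m$. Let $u$ be the
largest integer with $mpu\leq n$ and $u\equiv1\pmod{k!\,(p^2-1)}$, and
put $q=pu$ and $r=n-mq$. Then $u$ is a positive odd integer,
$u=O(n^{6/7})$, and $0\leq r=O(p^3)=O(n^{3/7})$. The alphabet consists
of the $m$ classes $\{i\}\times\F_p\times\Z_u$, where $i\in\Z_m$,
together with $r$ extra symbols.

Let $\alpha$ generate the multiplicative group of $\F_{p^2}$, and let
$T\colon\F_{p^2}\rightarrow\F_p$ be a non-zero $\F_p$-linear map. For
$1\leq s\leq k$ we have $\alpha^s\notin\F_p$, because $p+1$ does not
divide $s$. So the one-dimensional space $\ker T$ cannot contain both
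$z$ and $\alpha^sz$ unless $z=0$. Hence
$z\mapsto(T(z),T(\alpha^sz))$ is a bijection from $\F_{p^2}$ to
$\F_p\times\F_p$.

Consider the permutation
\[
\sigma(i,z,b,c)=(i+1,\alpha z,b+1,c)
\]
of $\Z_m\times\F_{p^2}\times\Z_u\times\Z_u$, and label the point
$(i,z,b,c)$ with the symbol $(i,T(z),b^2+c)$. For each cycle of
$\sigma$, write down the labels once round the cycle and continue for
$k$ more steps. This covers every pair of symbols from different
classes. Indeed, such a pair can be written as $(i,x,y)$,
$(i+s,x',y')$ with $1\leq s\leq k$. Choose $z$ with $T(z)=x$ and
$T(\alpha^sz)=x'$. As $2s$ is invertible modulo $u$, we may solve
$2sb+s^2=y'-y$ for $b$, and we set $c=y-b^2$. Then $(i,z,b,c)$ and its
image under $\sigma^s$ carry the two required labels.

The $m(p^2-1)u^2$ points with $z\neq0$ lie on cycles whose lengths are
multiples of both $p^2-1$ and $u$, and so of $(p^2-1)u$. The $mu^2$
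points with $z=0$ lie on cycles whose lengths are multiples of $u$. So
there are at most $2mu$ cycles, and we have written at most $mq^2+2kmu$
terms. For each class, now append a shortest $k$-radius sequence over
that class together with the extra symbols. With $n'=q+r$, this gives
\[
f_k(n)\leq mq^2+2kmu+mf_k(n').
\]
Since $2kmq^2+m(n')^2=n^2+2kr^2$, it follows that
\[
g(n)\leq mg(n')+r^2+2kmu=mg(n')+O(n^{6/7}).
\]

Put $h(n)=1+g(n)/n$, which is at least $1/2$ by Lemma~\ref{lem:lower}.
As $n\leq mn'=n+O(n^{3/7})$, there are constants $C$ and $n_0$ such
that, for $n\geq n_0$, we have $n'\leq n/2$ and
\[
h(n)\leq\frac{mn'}{n}\,h(n')+O(n^{-1/7})\leq(1+Cn^{-1/7})\,h(n').
\]
Iterate until the argument falls below $n_0$. The argument at least
halves at each step, so the product of the factors is at most
$\prod_{j\geq0}(1+2^{-j/7}C)<\infty$. Thus $h$ is bounded, as required.
\end{proof}

The error term in Theorem~\ref{thm:linear} has the right order. Every
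symbol must occur at least $\lceil(n-1)/(2k)\rceil$ times, so
$f_k(n)\geq\frac{1}{k}\binom{n}{2}+n/(2k)$ unless $n\equiv1\pmod{2k}$.

Blackburn~\cite{Blackburn} also extends Theorem~\ref{thm:main} to
sequences in which every $t$-subset of the alphabet lies within $k+1$
consecutive terms. We do not reprove that extension. The Chinese
remainder theorem handles $t$ coprime classes as easily as two, but for
$t\geq3$ a subset may meet several classes and have two symbols in one
of them, and our recursion does not reach such subsets.

\begin{problem}
Is there an equally elementary proof of Blackburn's theorem on
$t$-subsets when $3\leq t\leq k+1$?
\end{problem}

\end{document}
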